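\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Non-linear Lie conformal algebras: a short proof]
{A short proof of the classification of non-linear Lie conformal algebras with three generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bakalov--De Sole classification of non-linear deformations of the current Lie conformal algebra of $\slt$, and of the corresponding vertex algebras. The two charged fields act on polynomials in the Heisenberg generator by shifting the variables. This turns the main Jacobi identity into a symmetry of the coefficients of $(1-t)^\be$. A single quadratic equation then determines $\be$, and the exceptional family $R^d_{-1}$ exists because all coefficients of $(1-t)^{-1}$ are equal.
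\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vertex algebras and $\la$-brackets}

Vertex algebras in this paper are nonzero, complex and $\ZZ/2\ZZ$-graded; our reference is \cite{K}. We write $\vac$ for the vacuum, $T$ for the translation operator, $p(a)$ for the parity of $a$, and $a(z)=\sum_{n\in\ZZ}a_{(n)}z^{-n-1}$ for its field, so that $a(z)\vac=e^{zT}a$. We also put ${:}ab{:}=a_{(-1)}b$ and $[a_\la b]=\sum_{n\ge0}\la^na_{(n)}b/n!$. The modes satisfy
\begin{equation}\label{comm}
[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj\,(a_{(j)}b)_{(m+n-j)} .
\end{equation}
The cases $m,n\ge0$ of this formula, applied to an element $c$, make up the \emph{Jacobi identity} of the triple $(a,b,c)$.

\subsection{Non-linear Lie conformal algebras}\label{s-nl}

Let $R$ be a $\CC[T]$-module graded by conformal weight $\Delta$, with a sesquilinear, skew-symmetric $\la$-bracket taking values in $\T(R)[\la]$, where $\T(R)$ is the tensor algebra. The bracket is required to respect parity and weight. De Sole and Kac \cite[Section 3]{DSK} extend the bracket and the product ${:}aB{:}=a\otimes B$ to all of $\T(R)$, by recursions that are identities in every vertex algebra. Let $\M_\Delta(R)$ be the span of the reordering relations
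\[
A\otimes\Bigl(\bigl(b\otimes c-(-1)^{p(b)p(c)}c\otimes b\bigr)\otimes D
-{:}\Bigl(\int_{-T}^0[b_\la c]\,d\la\Bigr)D{:}\Bigr)
\]
of weight at most $\Delta$, where $b,c\in R$ and $A,D\in\T(R)$. One calls $R$ a \emph{non-linear Lie conformal algebra} if the Jacobi identity of each triple $(a,b,c)$ in $R$ holds modulo $\M_\Delta(R)$ for some $\Delta<\Delta(a)+\Delta(b)+\Delta(c)$.

From this theory we need only the PBW theorem \cite[Theorem 3.9]{DSK}: for such an $R$, the quotient $V(R)=\T(R)/\bigcup_\Delta\M_\Delta(R)$ is a vertex algebra, and the ordered monomials in an ordered homogeneous basis of $R$ (with no odd factor repeated) form a basis of $V(R)$. If another vertex algebra is generated by elements with the same brackets, then it is a quotient of $V(R)$. Indeed, taking normally ordered products maps $\T(R)$ to it, respects the recursions, and kills the reordering relations.

\subsection{Deformations of the current algebra of $\slt$}

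Bakalov and De Sole \cite{BD} studied three generators $h,e,f$, with $h$ even and the parities of $e,f$ unspecified, subject to
\begin{equation}\label{br}
\begin{gathered}
{}[h_\la h]=\al\la\vac,\qquad [h_\la e]=e,\qquad [h_\la f]=-f,\qquad [e_\la e]=[f_\la f]=0,\\
[e_\la f]={:}P(\la;h,Th,T^2h,\dots){:}\,.
\end{gathered}
\end{equation}
Here $\al\in\CC$, the polynomial $P$ is unknown, and normally ordered products are nested from the right. They found all non-linear Lie conformal algebras with these brackets and, for $\al\neq0$, all vertex algebras strongly generated by such elements. We reprove both results in full. The Poisson analogues, free-field realizations and Zhu algebras in \cite{BD} are not considered.

\subsection{Earlier work}

The only earlier proof known to us is that of \cite{BD}. The related critical-level subregular $W$-algebras have since been described in \cite{CGL,GK,CDS}; none of those results is used here.

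We keep from \cite{BD} the division of the problem according to the triple of generators and to whether $\al=0$, the symmetry between $e$ and $f$, and the use of Schur polynomials. The simplification is in the treatment of each part. In \cite{BD}, double brackets are found from three identities for normally ordered products, proved by differential equations and involving a hypergeometric function (Proposition 3.2 there). Selected coefficients are then extracted, and a binomial system is solved separately for even and odd degree (Lemmas 5.1 and 5.2). The case $\al=0$ needs a change of variables and two inductions on leading terms (Lemma 6.2).

All of this is replaced here by the commutation rule \eqref{shift}. For $\al\ne0$ it gives the closed formula \eqref{key}, from which both existence and uniqueness can be read off. For $\al=0$ it leaves only Taylor's formula to apply. The rule itself is standard in the vertex operator calculus \cite{FK,K}.

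The same rule identifies the lattice vertex algebra, a step that \cite{BD} quotes from the literature. Our argument for that step uses the idea behind the $Z$-operators of Lepowsky and Wilson \cite{LWi}. Presentations of general lattice vertex algebras are given in \cite{R,LWa}.

\subsection{Plan of the paper}

Section \ref{s-res} states the theorems, and Section \ref{s-prel} writes the Jacobi identities in terms of modes. The identity for $h,e,f$ is solved in Section \ref{s-hef}. The one for $e,e,f$ is solved in Section \ref{s-eef} for $\al\neq0$ and in Section \ref{s-zero} for $\al=0$. Section \ref{s-inh} removes the assumption that $P$ is homogeneous.

\section{Classification results}\label{s-res}

Let $\B=\CC[x_1,x_2,\dots]$, with $\deg x_n=n$ and $\pd_n=\pd/\pd x_n$. For $u\in\B$ put
\[
u(x\pm[t])=u(x_1\pm t,\;x_2\pm t^2,\;x_3\pm t^3,\dots).
\]
When $\al\ne0$, we set $\be=1/\al$ and define the Schur polynomials $S_k\in\B$ by
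\begin{equation}\label{E}
E(w)=\exp\Bigl(\be\sum_{n\ge1}\frac{x_nw^n}{n}\Bigr)=\sum_{k\in\ZZ}S_kw^k .
\end{equation}
Thus $S_k=0$ for $k<0$, $S_0=1$ and $S_1=\be x_1$.

\subsection{Lattice vertex algebras of rank one}\label{s-lat}

For a positive integer $\be$, the lattice vertex algebra \cite[Sections 5.4, 5.5]{K} is $V_{\ZZ\sqrt\be}=\bigoplus_{q\in\ZZ}\B v_q$, where $\B v_q\cong\B$ has parity $q\be$ and $v_0=\vac$. It is generated by $h=x_1v_0$, $e=v_1$ and $f=v_{-1}$. On $\B v_q$ one has $h_{(0)}=q$, and $h_{(-n)}=x_n$, $h_{(n)}=\al n\pd_n$ for $n\ge1$. The other two fields are
\begin{equation}\label{lat}
\begin{aligned}
e(z)\,uv_q&=z^{\be q}\,E(z)\,u(x-[z^{-1}])\,v_{q+1},\\
f(z)\,uv_q&=z^{-\be q}\,E(z)^{-1}\,u(x+[z^{-1}])\,v_{q-1}.
\end{aligned}
\end{equation}
These formulas show that $h,e,f$ are strong generators and satisfy \eqref{br}, with $e_{(n)}f=S_{\be-1-n}\vac$ for $n\ge0$.

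\subsection{The two theorems}

Until Section \ref{s-inh}, the polynomial $P$ is nonzero and homogeneous of degree $d\ge1$, where $\deg\la=\deg T=\deg h=1$. Let $R$ be the free $\CC[T]$-module on $h,e,f$, with weights $\Delta(h)=1$ and $\Delta(e)=\Delta(f)=(d+1)/2$. Extend \eqref{br} to $R$ by sesquilinearity and skew-symmetry.

\begin{theorem}[{\cite[Theorem 2.2]{BD}}]\label{t1}
$R$ is a non-linear Lie conformal algebra if and only if $e,f$ are even and, after rescaling $e$, one of the following holds.
\begin{enumerate}
\item[(a)] $d=1$, $\al$ is arbitrary, and $[e_\la f]=h+\al\la$. This is the current algebra of $\slt$ at level $2\al$.
\item[(b)] $d\ge2$, $\al=-1$, and $[e_\la f]={:}(\la+T-h)^d\,1{:}$, where $T$ acts to its right as a derivation and $T1=0$. This algebra is denoted $R^d_{-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{BD}}]\label{t2}
The vertex algebras $V$ strongly generated by elements $h,e,f$ satisfying \eqref{br} with $\al\ne0$ are exactly the following.
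\begin{enumerate}
\item[(a)] $d=1$, $\al$ is any nonzero number, and $V$ is a quotient of the universal affine vertex algebra of $\slt$ at level $2\al$.
\item[(b)] $d\ge2$, $\al=-1$, and $V$ is a quotient of $V(R^d_{-1})$.
\item[(c)] $d\ge2$, $\al=1/(d+1)$, the elements $e,f$ have the parity of $d+1$, and $V\cong V_{\ZZ\sqrt{d+1}}$.
\end{enumerate}
\end{theorem}

\section{Preliminary observations}\label{s-prel}

Let $V$ be a vertex algebra containing elements $h,e,f$ that satisfy \eqref{br}. We assume that $\al\ne0$ or that $V=V(R)$.

\subsection{The shift formula}

Write $h_n=h_{(n)}$. By \eqref{comm},
\[
[h_m,h_n]=\al m\,\delta_{m,-n},\qquad [h_n,e(z)]=z^ne(z),\qquad [h_n,f(z)]=-z^nf(z).
\]
Let $\B$ act on $V$ by $x_n\mapsto h_{-n}$. The second relation says that $e(z)x_n=(x_n-z^{-n})e(z)$, and the third is analogous. Hence, for all $u\in\B$,
\begin{equation}\label{shift}
e(z)\,u=u(x-[z^{-1}])\,e(z),\qquad f(z)\,u=u(x+[z^{-1}])\,f(z).
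\end{equation}

Call $v\in V$ a \emph{highest vector of charge $q$} if $h_0v=qv$ and $h_nv=0$ for $n\ge1$. In that case $h_n(uv)=\al n(\pd_nu)v$ for $n\geq1$. If $\al\ne0$ and $v\ne0$, the map $u\mapsto uv$ is injective, because every nonzero polynomial has a derivative equal to a nonzero constant. So $\B\to V$, $u\mapsto u\vac$, is injective under either of our assumptions.

We identify $\B$ with its image, writing $e_{(m)}u$ for $e_{(m)}(u\vac)$. Then $T^{n-1}h=(n-1)!\,x_n$, normally ordered polynomials in $h$ become ordinary polynomials, and $T$ acts on $\B$ as the derivation with $Tx_n=nx_{n+1}$.

\subsection{The three Jacobi identities}\label{s-three}

For $n\ge0$ put
\[
u_n=e_{(n)}f,\qquad \tilde u_n=f_{(n)}e .
\]
These are elements of $\B$, homogeneous of degree $d-n$. The $u_n$ encode $P$, and they determine the $\tilde u_n$ by skew-symmetry. Since they are even and not all zero, $p(e)=p(f)$. Set $\ep=(-1)^{p(e)}$.

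By \eqref{comm}, the Jacobi identities of $(h,e,f)$, $(e,e,f)$ and $(f,f,e)$ are, respectively,
\begin{align}
\al k\,\pd_ku_n&=u_{n+k} &&(k\ge1,\ n\ge0),\label{Jh}\\
e_{(m)}u_n&=\ep\,e_{(n)}u_m &&(m,n\ge0),\label{Je}\\
f_{(m)}\tilde u_n&=\ep\,f_{(n)}\tilde u_m &&(m,n\ge0).\label{Jf}
\end{align}
The omitted case $k=0$ of the first says $h_0u_n=0$, which is automatic. The triple $(-h,f,e)$ also satisfies brackets of the form \eqref{br}, with the same $\al$, $d$ and $\ep$. Passing to it interchanges \eqref{Je} and \eqref{Jf}.

To prove existence we must read these identities without assuming that $V(R)$ exists. Let $R_+=\CC[T]h\oplus\CC[T]e$ and $R_-=\CC[T]h\oplus\CC[T]f$. Each $R_\pm\oplus\CC\vac$ is an ordinary Lie conformal algebra, namely the semidirect sum of the Heisenberg algebra and an abelian ideal. So the vertex algebras $V_\pm=V(R_\pm)$ exist for every $\al$, and both contain $\B$. Identity \eqref{Je} makes sense in $V_+$, and \eqref{Jf} in $V_-$.

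\begin{proposition}\label{p-crit}
$R$ is a non-linear Lie conformal algebra if and only if \eqref{Jh} holds in $\B$, \eqref{Je} holds in $V_+$, and \eqref{Jf} holds in $V_-$.
\end{proposition}

\begin{proof}
The conditions are necessary because $V_\pm$ embed in $V(R)$ by the PBW theorem.

Conversely, by sesquilinearity it suffices to check triples of generators. Those not containing both $e$ and $f$ lie in $R_+$ or $R_-$ and need no check. Consider a triple formed from $h,e,f$ or from $e,e,f$, and let $J$ be the difference of the two sides of its Jacobi identity. After the inner brackets are substituted, each outer bracket is either a given bracket on $R$ or a bracket inside $\T(R_+)$. Thus $J$ has coefficients in $\T(R_+)$, and its image can be computed in $V_+$. Skew-symmetry holds both on $R$ and on $V_+$, so the vanishing of this image does not depend on the order of the triple. For the orders $(h,e,f)$ and $(e,e,f)$ it amounts to \eqref{Jh} and \eqref{Je}.

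The coefficients of $J$ have weight at most some $\Delta$ smaller than the total weight of the triple. Modulo $\M_\Delta(R_+)$ they reduce to combinations of ordered monomials, and these monomials are independent in $V_+$. So the coefficients lie in $\M_\Delta(R_+)\subset\M_\Delta(R)$. Triples formed from $f,f,e$ are treated in the same way in $V_-$.
\end{proof}

\section{Jacobi identity for $h,e,f$}\label{s-hef}

\begin{lemma}\label{l-hef}
If $\al=0$, then \eqref{Jh} holds if and only if $u_n=0$ for all $n\ge1$. If $\al\ne0$, it holds if and only if $u_n=\gamma S_{d-n}$ for all $n\ge0$, with a constant $\gamma\ne0$.
\end{lemma}

\begin{proof}
The first claim is clear. For $\al\ne0$ we have $\al k\,\pd_kE(w)=w^kE(w)$, so the $S_{d-n}$ solve \eqref{Jh}. Given any solution, let $\gamma=u_d\in\CC$. The differences $u_n-\gamma S_{d-n}$ solve \eqref{Jh} and vanish for $n\ge d$. If one were nonzero, the last such would have positive degree and all its partial derivatives zero, which is impossible. Finally, $\gamma\ne0$ because $P\ne0$.
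\end{proof}

When $\al\neq0$ we rescale $e$ so that $\gamma=1$. Differentiating \eqref{E} gives $E'(w)=(T+\be x_1)E(w)$, whence $k!\,S_k=(T+\be h)^k\,1$. Therefore
\begin{equation}\label{Pform}
[e_\la f]=\sum_{n=0}^d\frac{\la^n}{n!}\,S_{d-n}=\frac1{d!}\,{:}(\la+T+\be h)^d\,1{:}\,.
\end{equation}

\section{Jacobi identity for $e,e,f$ with $\al\ne0$}\label{s-eef}

\subsection{The double products}

Write $(1-t)^\be=\sum_{k\ge0}c_kt^k$, so that
\begin{equation}\label{rec}
c_1=-\be\ne0,\qquad (k+1)\,c_{k+1}=(k-\be)\,c_k .
\end{equation}
The substitution $x_n\mapsto x_n-z^{-n}$ multiplies $E(w)$ by $(1-w/z)^\be$. Hence \eqref{shift} gives
\[
e(z)\,E(w)\vac=(1-w/z)^\be\,E(w)\,e^{zT}e .
\]
Taking the coefficient of $z^{-m-1}w^{d-n}$, we obtain, for $u_n=S_{d-n}$ and $m,n\ge0$,
\begin{equation}\label{key}
e_{(m)}u_n=\sum_{j\ge0}c_{m+1+j}\;S_{d-1-m-n-j}\;\frac{T^je}{j!}\,.
\end{equation}
Only $h$ and $e$ were used, so this holds in $V_+$ as well as in $V$.

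\subsection{Existence of $R^d_{-1}$}\label{s-ex}

Let $\be=-1$, $\ep=1$ and $u_n=S_{d-n}$. Then \eqref{Jh} holds by Lemma \ref{l-hef}. Every $c_k$ equals $1$, so the right side of \eqref{key} depends only on $m+n$. This is \eqref{Je}.

Since the order of a triple is immaterial, $(-h,f,e)$ satisfies \eqref{Jh} too. Lemma \ref{l-hef} and the preceding argument therefore apply to it, and give \eqref{Jf}. By Proposition \ref{p-crit} and \eqref{Pform}, $R^d_{-1}$ is a non-linear Lie conformal algebra.

\subsection{The possible values of $\al$}

\begin{proposition}\label{p-val}
Suppose that elements $h,e,f$ of a vertex algebra satisfy \eqref{br} with $\al\ne0$. If $d=1$, then $\ep=1$. If $d\ge2$, then either $\be=-1$ and $\ep=1$, or
\begin{equation}\label{rel}
\be=d+1,\qquad \ep=(-1)^\be,\qquad Te=\be\,{:}he{:}\,,\qquad Tf=-\be\,{:}hf{:}\,.
\end{equation}
\end{proposition}

\begin{proof}
We may take $u_n=S_{d-n}$, and $e\ne0$ because $e_{(d)}f=\vac$. For $m+n=d-1$ the right side of \eqref{key} is $c_{m+1}e$, so \eqref{Je} gives $c_{m+1}=\ep c_{n+1}$. If $d=1$, this forces $\ep=1$. If $d\ge2$, we keep just two of these equations:
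\begin{equation}\label{two}
c_1=\ep\,c_d,\qquad c_2=\ep\,c_{d-1}.
\end{equation}
By \eqref{two}, the cases $k=1$ and $k=d-1$ of \eqref{rec} read
\[
2c_2=(1-\be)\,c_1,\qquad d\,c_1=(d-1-\be)\,c_2 .
\]
As $c_1\neq0$, we get $2d=(1-\be)(d-1-\be)$, that is,
\[
(\be+1)(\be-d-1)=0 .
\]
The sign $\ep=c_1/c_d$ is $1$ for the first root and $(-1)^{d+1}$ for the second.

Now take $(m,n)=(0,d-2)$ in \eqref{Je}. By \eqref{key} and \eqref{two},
\[
c_1S_1e+c_2\,Te=\ep\,(c_{d-1}S_1e+c_d\,Te)=c_2S_1e+c_1\,Te .
\]
If $\be=d+1$, then $c_2-c_1=\be(\be+1)/2\ne0$, and so $Te=S_1e=\be\,{:}he{:}$. The same argument for $(-h,f,e)$ gives the relation for $f$.
\end{proof}

\subsection{The lattice case}

\begin{lemma}\label{l-lat}
If $V$ is generated by $h,e,f$ satisfying \eqref{br}, \eqref{rel} and $e_{(d)}f=\vac$, then $V\cong V_{\ZZ\sqrt\be}$.
\end{lemma}

\begin{proof}
Let $v$ be a highest vector of charge $q\in\ZZ$. Applying the field of $Te=\be\,{:}he{:}$ to $v$ gives
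\[
\pd_z\,e(z)v=\be\Bigl(qz^{-1}+\sum_{n\ge1}x_nz^{n-1}\Bigr)e(z)v .
\]
So $z^{-\be q}E(z)^{-1}e(z)v$ is constant in $z$. With the same reasoning for $f$, we get vectors $A_\pm v$ such that
\begin{equation}\label{A}
e(z)v=z^{\be q}E(z)\,A_+v,\qquad f(z)v=z^{-\be q}E(z)^{-1}A_-v .
\end{equation}
Here $A_+v=e_{(-\be q-1)}v$. It is a highest vector of charge $q+1$, since $h_nA_+v=e_{(n-\be q-1)}v=0$ for $n\ge1$ by \eqref{A}. Likewise $A_-v$ is a highest vector of charge $q-1$.

Put $G=(z/w)^{\be q}E(z)E(w)^{-1}$. From \eqref{shift} and \eqref{A},
\[
e(z)f(w)v=(z-w)^{-\be}\,G\,A_+A_-v,\qquad f(w)e(z)v=(w-z)^{-\be}\,G\,A_-A_+v,
\]
where the binomials are expanded in $w$ and in $z$, respectively. Locality and $\ep=(-1)^\be$ now give $A_+A_-v=A_-A_+v$. Moreover, $A_+A_-\vac=A_+f=e_{(\be-1)}f=\vac$.

Hence the vectors $v_{\pm q}=A_\pm^q\vac$, $q\ge0$, satisfy $A_\pm v_q=v_{q\pm1}$ for all $q\in\ZZ$. In particular none is zero. So $\B v_q\cong\B$, and the sum of these spaces is direct because their charges differ. By \eqref{shift} and \eqref{A}, the fields $e(z)$ and $f(z)$ act on this sum by \eqref{lat}. The sum contains $\vac$ and is stable under the generating fields, so it is all of $V$. We have matched the vacuum and generating fields of $V$ with those of $V_{\ZZ\sqrt\be}$, which proves the lemma.
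\end{proof}

\subsection{Proof of Theorem \ref{t2}, and of Theorem \ref{t1} for $\al\ne0$}

The listed algebras exist: the current algebras are classical, and the others are given in Sections \ref{s-lat} and \ref{s-ex}.

Conversely, let $V$ be as in Theorem \ref{t2}, and apply \eqref{Pform} and Proposition \ref{p-val}. If $d=1$, or if $d\geq2$ and $\be=-1$, then $e,f$ are even and the brackets are, after rescaling, those of Theorem \ref{t1}(a) or (b). Thus $V$ is a quotient of the corresponding $V(R)$. Otherwise \eqref{rel} holds, and Lemma \ref{l-lat} gives case (c).

For Theorem \ref{t1}, take $V=V(R)$. There $Te$ and ${:}he{:}$ are linearly independent, so \eqref{rel} cannot occur. \qed

\section{Jacobi identity for $e,e,f$ with $\al=0$}\label{s-zero}

It remains to prove Theorem \ref{t1} for $\al=0$. The current algebra at level $0$ exists, so suppose that $R$ is any solution, and work in $V(R)$.

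By Lemma \ref{l-hef}, $[e_\la f]=u$ for a nonzero $u\in\B$ of degree $d$, and hence $[f_\la e]=-\ep u$. Identities \eqref{Je} and \eqref{Jf} with $n=0$ give $e_{(m)}u=f_{(m)}u=0$ for $m\ge1$. By \eqref{shift}, this means that both
\[
u(x-[z^{-1}])\,e^{zT}e\qquad\text{and}\qquad u(x+[z^{-1}])\,e^{zT}f
\]
have at most a simple pole at $z=0$. By the PBW theorem, the vectors $T^je$ and $T^jf$ are linearly independent over $\B$. Looking at the coefficients of $e$ and of $f$, we conclude that both polynomials $u(x\pm[t])$ have degree at most $1$ in $t$.

Their coefficients of $t^2$ are $\frac12\pd_1^2u\pm\pd_2u$, so $\pd_1^2u=0$. Suppose that $u$ involves some $x_k$ with $k\ge2$, and take the least such $k$. By Taylor's formula, the coefficient of $t^k$ in $u(x+[t])$ is
\[
\frac1{k!}\,\pd_1^ku+\pd_ku=\pd_ku\ne0,
\]
a contradiction. Thus $u$ is a linear polynomial in $x_1$. So $d=1$ and, after rescaling, $u=h$. Finally, $e_{(0)}h=-e\ne0$, so \eqref{Je} with $m=n=0$ gives $\ep=1$. This is case (a) of Theorem \ref{t1}. \qed

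\section{Inhomogeneous polynomials}\label{s-inh}

The original definition in \cite{DSK} asks the bracket to respect only a filtration, and so allows inhomogeneous $P$. Proposition \ref{p-crit} and its proof hold unchanged in that setting.

\begin{remark}\label{r-lin}
Conditions \eqref{Jh}--\eqref{Jf} are linear in $P$, and they split by degree because $\B$ and $V_\pm$ are graded. So $P$ defines a non-linear Lie conformal algebra exactly when each of its homogeneous components does. Constants satisfy all three conditions trivially. Theorem \ref{t1} therefore loses no generality. In particular, for $\al=-1$ and even $e,f$, every $P=g(\la+T-h)\,1$ with $g\in\CC[\la]$ is a solution; this is \cite[Proposition 2.1]{BD}.
\end{remark}

\begin{remark}
In Theorem \ref{t2}, homogeneity is a hypothesis in \cite{BD}, but the proof above does not need it. Let $\al\ne0$ and let $P$ have top degree $d\ge1$. Lemma \ref{l-hef}, applied in each degree, gives $u_n=\sum_{k\le d}\gamma_kS_{k-n}$, and we normalize $\gamma_d=1$. Adding a multiple of $\vac$ to $h$ preserves the form of \eqref{br} and lets us assume $\gamma_{d-1}=0$. This says that $u_{d-1}$ has no constant term, and by skew-symmetry the same is true of $\tilde u_{d-1}$.

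By \eqref{key}, the terms with $k\le d-2$ do not contribute to $e_{(m)}u_n$ when $m+n\ge d-2$. These are the only cases used in Proposition \ref{p-val}, so that proposition still holds. Hence $V$ is either $V_{\ZZ\sqrt{d+1}}$ or a quotient of $V(R)$ for one of the algebras $R$ in Remark \ref{r-lin}.
\end{remark}

\end{document}
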